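\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathcal L^d}
\newcommand{\haus}{\mathcal H^{d-1}}
\newcommand{\calU}{\mathcal U}
\newcommand{\calN}{\mathcal N}
\newcommand{\calD}{\mathcal D}
\newcommand{\tw}{\tilde w}
\newcommand{\tT}{\tilde T}
\newcommand{\MA}{Monge--Amp\`ere}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
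\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Generic failure and sharp accuracy of cosmological reconstruction in the adhesion model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the adhesion model of cosmology, matter streams freely until it meets a shock and then remains on the shock set. Optimal transport is used to reconstruct initial positions from the present mass distribution. Liu and Pego showed, using a planar Riemann problem, that this reconstruction can be wrong. We determine how often it is wrong, and by how much. In every dimension $d\ge2$, for generic smooth periodic data and almost surely for a class of Gaussian data, reconstruction is exact up to the first shell crossing and is wrong at almost every point at every later time. The same failure affects every stable method that is exact before shell crossing. The root-mean-square error is nevertheless bounded by the nonlinear length scale, independently of bulk flows and small-scale cutoffs, and this order is attained. We also answer a question of Liu and Pego by proving that the singular parts of the advected mass and of the \MA\ measure always have the same support.
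\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The reconstruction problem in cosmology asks where the matter observed today was located in the early universe. A basic setting for this question is the adhesion model \cite{GSS}. In co-moving coordinates and a rescaled time, matter starts with unit density and velocity $\nabla\vp$. It is then advected by $\nabla u^\eps$, where
\begin{equation}\label{e:visc}
\D_t u^\eps+\tfrac12|\nabla u^\eps|^2=\tfrac12\eps\Delta u^\eps,\qquad u^\eps(\cdot,0)=\vp .
\end{equation}
As $\eps\to0$ the potential converges to
\begin{equation}\label{e:HL}
u_t(x)=\min_y\ \frac{|x-y|^2}{2t}+\vp(y).
\end{equation}
It is convenient to use the Legendre-dual pair
\[
\psi_t(y)=\tfrac12|y|^2+t\vp(y),\qquad w_t(x)=\psi_t^*(x)=\tfrac12|x|^2-tu_t(x).
\]
The first shell crossing occurs at the time $t_*=\sup\{t:\psi_t\text{ is convex}\}$.

Liu and Pego \cite{LP} proved that the advecting flows converge to a sticky flow $X_t$. The mass distribution at time $t$ is therefore the pushforward $\rho_t=(X_t)_\sharp\leb$ of Lebesgue measure. They also showed that the matter at almost every point $x$ comes from the single point $\nabla w_t(x)$. The reconstruction problem is thus to find $\nabla w_t$ knowing only $\rho_t$.

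The method of Frisch \emph{et al.}\ \cite{FMMS} and Brenier \emph{et al.}\ \cite{BFH} takes as its answer the gradient of the convex solution of
\begin{equation}\label{e:MA}
\det\nabla^2\tw_t=\rho_t ,
\end{equation}
which is found by optimal transport. The true potential $w_t$ solves the same equation with a possibly different right-hand side, namely its own \MA\ measure
\[
\kappa_t=(T_t)_\sharp\leb,\qquad T_t=\nabla\psi_t^{**}.
\]
The two measures agree when $t\le t_*$, and at all times when $d=1$. According to \cite{LP} their absolutely continuous parts always agree. But the same paper gives planar examples, with velocity constant in three sectors, in which the singular parts differ and no monotone reconstruction is correct a.e.\ near the triple point. Two questions are left open there. How serious is this failure for reconstruction in general? And do $\rho_t$ and $\kappa_t$ always concentrate on the same ``cosmic web''?

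\subsection{Present results}
This paper answers both questions. Precise statements appear in the sections indicated. Reconstruction is studied in a periodic box, where \eqref{e:MA} has a unique solution up to a constant.

Our main result is Theorem~\ref{t:main}. It says that in any dimension $d\ge2$, a generic smooth potential satisfies
\begin{equation}\label{e:mainintro}
\nabla\tw_t(x)\ne\nabla w_t(x)\quad\text{for a.e. $x$, for every $t>t_*$.}
\end{equation}
The exceptional potentials form a meager set. This set also has probability zero for sufficiently smooth Gaussian fields whose spectrum is bounded below by a power law. So the failure needs no special configuration, begins immediately after shell crossing, never ceases, and reaches every void. For times just after $t_*$, Theorem~\ref{t:pancake} obtains the same conclusion under an explicit open condition: the first pancake should be born at a nondegenerate point.

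The fault does not lie with optimal transport. Corollary~\ref{c:nomethod} shows that for generic data $\rho_t$ is also produced by a second, Lipschitz potential, whose inverse Lagrangian map differs from the true one almost everywhere. It also shows that every method which depends continuously on the mass distribution, and is correct before shell crossing, suffers the failure \eqref{e:mainintro}.

In the other direction, Theorem~\ref{t:error} bounds the root-mean-square error in the reconstructed positions by an absolute constant times a \emph{nonlinear length scale}. This length measures how far $\vp$ is from being locally affine, so it does not see bulk flows. The order of the bound is attained. For Gaussian fields with a power-law spectrum, the error is at most a constant times the usual self-similar length, uniformly in the box size and in the small-scale cutoff (Corollary~\ref{c:gauss}).

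Finally, Theorem~\ref{t:web} shows that the singular parts of $\rho_t$ and $\kappa_t$ have the same support, for all the data considered in \cite{LP}. This fact is also a tool in the proof of the main theorem.

\subsection{Related literature}
The convex hull description of the mass distribution was developed by Vergassola \emph{et al.}\ \cite{VDFN}. Motion inside shocks in the zero-viscosity limit was analyzed by Bogaevsky \cite{Bog}, and for general Hamiltonians by Khanin and Sobolevski \cite{KS}. Bernardeau and Valageas \cite{BV,VB} emphasized that this motion differs from the convex hull dynamics, in which clusters can fragment. The generic shape of a young pancake is described in \cite{FBV}. Optimal transport reconstruction has been tested extensively against $N$-body simulations \cite{BFH,LMH}. To our knowledge, the examples of \cite{LP} are the only earlier rigorous result on its failure in the adhesion model.

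Several tools are borrowed. Solutions of \eqref{e:MA} may be singular away from the singular part of $\rho_t$ (see \cite{MR} for recent work), so we rely on Mooney's partial regularity theorem \cite{Moo}. The idea of combining it with unique continuation is also his. The control of transport maps by a duality gap, used in Lemma~\ref{l:gap} and Theorem~\ref{t:error}, follows an idea found in \cite{Gig,LN}. Our notion of a negligible set is a variant of the prevalence of \cite{HSY}. The second potential in Corollary~\ref{c:nomethod} is the collision-free modification of \cite[Sec.~5.5]{LP}, applied to the reconstructed map.

\subsection{Discussion}
The mechanism behind \eqref{e:mainintro} is simple to describe. Once a particle has been absorbed by a wall, its initial velocity has no further influence on $w_t$. But that velocity affects where the particle lands, and while it is being absorbed it drags the older mass along the wall. So $\rho_t$ retains information that $w_t$ has lost. Equation \eqref{e:MA} treats this information as if it described the surrounding voids, and ellipticity spreads the resulting error throughout each void.

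The results have some limits. The exceptional set in Theorem~\ref{t:main} is not empty, since it contains every one-dimensional potential. The probabilistic form of that theorem does not cover analytic or band-limited fields, for which we have only Theorem~\ref{t:pancake}. We do not show that the second potential in Corollary~\ref{c:nomethod} can be chosen smooth. All our statements concern the adhesion model, and not the full gravitational dynamics.

\subsection{Plan of the paper}
Section~\ref{s:web} treats the cosmic web and describes voids and walls. Section~\ref{s:OT} establishes stability and unique continuation for the reconstruction. The main theorem is proved in Section~\ref{s:generic}. Section~\ref{s:pancake} concerns the first pancake, and Section~\ref{s:error} the size of the error. These last two sections do not use the proofs of Section~\ref{s:generic}.

\section{Mass measures and the cosmic web}\label{s:web}

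\subsection{Lagrangian flow and convexified transport}\label{ss:facts}
Assume $\vp:\R^d\to\R$ is $K$-Lipschitz and semi-concave. Let $M_t(x)$ be the set of minimizers in \eqref{e:HL}. Their union is the closed touching set $\Theta_t=\{\psi_t=\psi_t^{**}\}$. We use the following results from \cite[Thm.~2.5 and Sec.~5]{LP}.

\begin{itemize}
\item[(F1)] The flows $X^\eps_t$ of $\nabla u^\eps$ are homeomorphisms with speed at most $K$. They converge locally uniformly to a Lipschitz surjection $X_t$. The path $x_t=X_t(y)$ is the unique Lipschitz solution of
\begin{equation}\label{e:incl}
\dot x_t\in\frac{x_t-\D w_t(x_t)}{t}\quad\text{for a.e. $t$},\qquad x_0=y.
\end{equation}
\item[(F2)] The map $T_t$ is a Lipschitz surjection, and $T_t^{-1}(x)=\D w_t(x)=\co M_t(x)$.
\item[(F3)] For a.e.\ $x$, the three sets $X_t^{-1}(x)$, $T_t^{-1}(x)$ and $M_t(x)$ consist of the same single point.
\end{itemize}

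If $y\in M_t(x)$ and $0<s<t$, then $y$ is the only minimizer at the point $y+s(x-y)/t$ at time $s$. This straight path therefore solves \eqref{e:incl}, and uniqueness gives
\begin{equation}\label{e:touch}
X_t=T_t\quad\text{on }\Theta_t .
\end{equation}
Uniqueness also shows that $\rho_t$ depends weakly continuously on $(\vp,t)$ when $\vp$ varies in $C^2(\T^d)$, where $\T^d=\R^d/\Z^d$. Indeed, limits of paths solve the limiting inclusion, by the closure argument in the proof of \cite[Thm.~2.5]{LP}.

\subsection{Agreement of singular supports}
\begin{theorem}\label{t:web}
Assume $\vp$ is Lipschitz and semi-concave, and let $t>0$. The singular parts of $\rho_t$ and $\kappa_t$ have the same support. For every $x$ outside this support, $X_t^{-1}(x)=T_t^{-1}(x)$.
\end{theorem}

\begin{proof}
1. \emph{(Fibers are connected.)} The fibers of $T_t$ are convex. Suppose the compact set $X_t^{-1}(x)$ is covered by two disjoint open sets and meets both. For small $r$ these sets also cover $X_t^{-1}(\overline{B(x,2r)})$. For small $\eps$, (F1) gives
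\[
X_t^{-1}(x)\subset (X^\eps_t)^{-1}(B(x,r))\subset X_t^{-1}(\overline{B(x,2r)}).
\]
The middle set is connected, which is a contradiction.

2. Let $F$ be either of the maps $X_t,T_t$, and let $G$ be the other. Suppose $F_\sharp\leb$ is absolutely continuous on an open set $U$. By (F3), almost every point of the open set $F^{-1}(U)$ lies in $\Theta_t$. Since $\Theta_t$ is closed, it contains $F^{-1}(U)$. Thus $F=G$ on $F^{-1}(U)$ by \eqref{e:touch}, and for $x\in U$ we have
\[
G^{-1}(x)\cap F^{-1}(U)=F^{-1}(x).
\]
This set is nonempty, closed, and relatively open in $G^{-1}(x)$. By step 1 it is all of $G^{-1}(x)$. Hence $\rho_t=\kappa_t$ on $U$. So the two measures are absolutely continuous on the same open sets, and both claims follow.
\end{proof}

\subsection{Voids and walls}\label{ss:walls}
Now let $\vp\in C^k(\T^d)$ with $k\ge3$. Every $y\in M_t(x)$ satisfies $x=y+t\nabla\vp(y)$. In particular, distinct minimizers at $x$ are distinct modulo $\Z^d$. We call $y$ \emph{nondegenerate} if $\nabla^2\psi_t(y)>0$.

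A point $x$ is \emph{regular} at time $t$ if $M_t(x)$ consists of one nondegenerate point. The regular points form an open set $\Omega_t$, which has full measure by (F3) and Sard's theorem. Its connected components in $\T^d$ are the \emph{voids}. On $\Omega_t$ the function $w_t$ is $C^k$ with positive definite Hessian, so Theorem~\ref{t:web} gives
\begin{equation}\label{e:regular}
X_t^{-1}(x)=\{\nabla w_t(x)\},\qquad \rho_t=\det\nabla^2w_t\qquad\text{in }\Omega_t .
\end{equation}
If $y\in\Theta_t$ and $s<t$, then $\nabla\psi_s(y)$ is regular at time $s$.

We call $x$ a \emph{wall point} if $M_t(x)$ consists of exactly two points, both nondegenerate. The set of wall points is denoted by $\Sigma_t$. Near a wall point in space-time, the map $y\mapsto y+t\nabla\vp(y)$ has two local inverses $Y_\pm(x,t)$, and all minimizers are among them. The same holds, in a fixed neighborhood, for all potentials $C^2$-close to $\vp$. There $u=\min(u_+,u_-)$, where
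\[
u_\pm=\frac{|x-Y_\pm|^2}{2t}+\vp(Y_\pm),\qquad v_\pm:=\nabla u_\pm=\nabla\vp(Y_\pm),\qquad \D_tu_\pm=-\tfrac12|v_\pm|^2 .
\]
Put $D=u_+-u_-$ and $\bar v=\frac12(v_++v_-)$. Then $\nabla D=v_+-v_-\ne0$, and
\begin{equation}\label{e:D}
(\D_t+\bar v\cdot\nabla)D=0,\qquad (\D_t+v_\pm\cdot\nabla)D=\pm\tfrac12|v_+-v_-|^2 .
\end{equation}
So the wall is locally the hypersurface $\{D=0\}$, and all other nearby points are regular. Free particles hit the wall transversally from both sides, and their labels then cease to be minimizers. Afterwards they move with velocity $\bar v$, because the integral curves of $\bar v$ stay on the wall and solve \eqref{e:incl}.

\section{Reconstruction by optimal transport}\label{s:OT}

\subsection{Definition and stability}
Let $\mu$ be a probability measure on $\T^d$. By \cite{CE,McC} there is a convex function $\tw$, unique up to a constant, such that $\tw-\frac12|x|^2$ is periodic and $\tT=\nabla\tw^*$ pushes Lebesgue measure to $\mu$. The \MA\ measure of $\tw$ is $\mu$. The periodic part of $\tw$ is $\sqrt d$-Lipschitz. By compactness and uniqueness, $\tw$ therefore depends continuously on $\mu$, uniformly and modulo constants.

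When $\mu=\rho_t$ we write $\tw_t$ and $\tT_t$. The reconstruction is \emph{correct at $x$} if $\D\tw_t(x)=X_t^{-1}(x)$. By (F3), for a.e.\ $x$ this means that $\nabla\tw_t(x)=\nabla w_t(x)$. We write $d_1$ for the $1$-Wasserstein distance on $\T^d$.

\begin{lemma}\label{l:gap}
Let $\mu,\mu'$ have potentials $\tw,\tw'$, and put $\Gamma=\int_{\T^d}(\tw'-\tw)\,d(\mu-\mu')$. Then $\Gamma\ge0$ and $d_1(\mu,\mu')\le2d\sqrt\Gamma$.
\end{lemma}

\begin{proof}
Let $\Psi=(\tw')^*$ and $g(y)=\tw'(\tT(y))+\Psi(y)-y\cdot\tT(y)\ge0$. Young's identity for $\tw$ gives
\[
\int_{\T^d} g\,dy=\int_{\T^d}(\tw'-\tw)\,d\mu+\int_{\T^d}(\Psi-\tw^*)\,dy.
\]
Adding the same formula with $\mu$ and $\mu'$ exchanged shows that $\int g\le\Gamma$. Young's inequality at $y+z$ gives $\tT(y)\cdot z\le g(y)+\Psi(y+z)-\Psi(y)$. We take $z=\pm re_i$ and use the convexity of $\Psi$ to obtain
\[
r\,|(\tT-\nabla\Psi)(y)\cdot e_i|\le g(y)+\Psi(y+re_i)+\Psi(y-re_i)-2\Psi(y).
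\]
Since $\Psi-\frac12|y|^2$ is periodic, the integral of the right side is at most $\Gamma+r^2$. Optimizing in $r$ and summing over $i$ proves the claim.
\end{proof}

\subsection{Unique continuation in voids}
\begin{prop}\label{p:UC}
Let $\vp\in C^4(\T^d)$ and let $\Omega$ be a void at time $t$. Either $\tw_t-w_t$ is constant on $\Omega$, or the reconstruction is incorrect at a.e.\ point of $\Omega$.
\end{prop}

\begin{proof}
By \eqref{e:regular}, $\tw_t$ and $w_t$ solve the same \MA\ equation in $\Omega$, with a positive $C^2$ right-hand side. Mooney \cite{Moo} proved that an Alexandrov solution of $\det\nabla^2w\ge c>0$ is strictly convex outside an $\haus$-null set. Near each point of strict convexity $\tw_t$ is $C^3$, by Caffarelli's regularity theory and Schauder estimates \cite{Caf,Fig}. So $\tw_t$ is $C^3$ on an open set $\Omega'\subset\Omega$ with $\haus(\Omega\setminus\Omega')=0$. A closed $\haus$-null set cannot disconnect a connected open set, so $\Omega'$ is connected.

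On $\Omega'$ the difference $f=\tw_t-w_t$ satisfies
\[
\nabla\cdot(\mathbf a\nabla f)=0,\qquad \mathbf a=\int_0^1\cof\bigl(\theta\nabla^2\tw_t+(1-\theta)\nabla^2w_t\bigr)\,d\theta ,
\]
because cofactor matrices of Hessians are divergence free. The matrix $\mathbf a$ is $C^1$ and positive definite. For a nonconstant solution of such an equation in a connected domain, $|\nabla f|$ is locally a Muckenhoupt weight \cite{GL}. In particular it is positive a.e.
\end{proof}

\section{Generic failure of reconstruction}\label{s:generic}

In this section $d\ge2$ and $d+3\le k\le\infty$.

\begin{definition}
A subset of $C^k(\T^d)$ is \emph{negligible} if it is covered by countably many closed sets $\calN$ with the following property. There is a finite-dimensional space $V\subset C^\infty(\T^d)$, depending on $\calN$, such that $\{h\in V:\vp+h\in\calN\}$ is Lebesgue null in $V$ for every $\vp$.
\end{definition}

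Each such $\calN$ has empty interior, so negligible sets are meager. They are also null for every probability measure that is quasi-invariant under smooth translations, since Fubini's theorem shows that almost every translate $\calN-h$ is null. By the Cameron--Martin theorem this applies to real Gaussian fields
\begin{equation}\label{e:gauss}
\vp(y)=\sum_{m\in\Z^d}\sigma_m\xi_me^{2\pi i m\cdot y}
\end{equation}
with $c(1+|m|)^{-q}\le\sigma_m\le C(1+|m|)^{-p}$ and $q\ge p>k+d/2$. Here $\sigma_{-m}=\sigma_m$, and the $\xi_m$ are standard Gaussians that are independent apart from the relation $\xi_{-m}=\bar\xi_m$.

\begin{theorem}\label{t:main}
For every $\vp\in C^k(\T^d)$ outside a negligible set, the following hold.
\begin{itemize}
\item[(a)] For $0<t\le t_*$, the reconstruction is correct at every point.
\item[(b)] For every $t>t_*$, the reconstruction is incorrect at almost every point. In particular $\rho_t\ne\kappa_t$.
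\end{itemize}
\end{theorem}

Part (a) holds for all $\vp$ by \eqref{e:touch}. For part (b) we first show that generically every void is bounded in part by a wall. We then show that mass can be moved inside a wall without changing $w_t$.

\subsection{Walls bound every void}
\begin{lemma}\label{l:walls}
For every $\vp$ outside a negligible set and every $t>t_*$, the boundary of each void contains a wall point.
\end{lemma}

\begin{proof}
1. \emph{(Transversality.)} Consider the following systems, in which $t>0$ is one of the unknowns and $\xi$ is a unit vector. In (S3) and (S4) the points are distinct modulo $\Z^d$.
\begin{itemize}
\item[(S1)] $\nabla^2\psi_t(y)\xi=0$ and $\nabla^3\vp(y)[\xi,\xi,\xi]=0$.
\item[(S2)] $\nabla^2\psi_t(y)\xi=0$ and $\nabla^3\vp(y)[\xi,\xi,\cdot\,]=0$.
\item[(S3)] $\psi_t$ has a common tangent plane at three collinear points.
\item[(S4)] $\psi_t$ has a common tangent plane at $d+3$ points.
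\end{itemize}
A common tangent plane at $j$ points imposes $(j-1)(d+1)$ equations. So the number of unknowns minus the number of equations is $d-1$, $0$, $0$ and $-1$, respectively.

Let $V$ be a space of trigonometric polynomials of bounded degree that can interpolate arbitrary $3$-jets at any $d+3$ distinct points of $\T^d$. Each system is of class $C^{k-3}$ in the unknowns. It is affine in $\vp$, with a linear part that is surjective on $V$. Since $k-3>d-1$, the parametric transversality theorem \cite[Ch.~3]{Hir} applies: for each $\vp$ and a.e.\ $h\in V$, all solutions of the systems for $\vp+h$ are transversal. The potentials having a non-transversal solution in a given compact set form a closed set. Thus, outside a negligible set, the solutions of (S1) form a $C^1$ manifold $N$ of dimension $d-1$, those of (S2) and (S3) are countable, and (S4) has none. Fix such a $\vp$ and any $t>t_*$.

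2. \emph{(The complement of $\Omega_t\cup\Sigma_t$ is $\haus$-null.)} Suppose $x$ has a degenerate minimizer $y$, with null vector $\xi$. Minimality forces $\nabla^3\vp(y)[\xi,\xi,\xi]=0$. So $x$ lies in the image of the slice $N_t=\{(y,s,\xi)\in N:s=t\}$ under the map $(y,s,\xi)\mapsto\nabla\psi_t(y)$.

At a.e.\ point of $N_t$, every tangent vector $(\dot y,\dot s,\dot\xi)$ to $N$ has $\dot s=0$. Differentiating $\nabla^2\psi_s(y)\xi=0$ there and pairing with $\xi$ gives $\nabla^3\vp(y)[\xi,\xi,\dot y]=0$. Except at the countably many solutions of (S2), this confines $\dot y$ to a hyperplane containing $\xi$. Since $\nabla^2\psi_t(y)\xi=0$, the map has rank at most $d-2$ at these points. By the area formula the image of $N_t$ is $\haus$-null.

Every other point outside $\Omega_t\cup\Sigma_t$ has at least three minimizers. If they are collinear, (S3) leaves countably many possibilities. If they are not, then $\dim\D w_t(x)\ge2$, and this happens only on an $\haus$-null set \cite{AAC}.

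3. \emph{(Wall points exist.)} Since $\psi_t$ is not convex, (F2) shows that some $x_0$ has more than one minimizer. It has finitely many, by (S4). Surround them by disjoint small balls. If $B$ is a small ball about $x_0$, the continuous map $\nabla w_t$ sends $B\cap\Omega_t$ into their union. It visits at least two of them, because $\D w_t(x_0)$ is the convex hull of the limits of $\nabla w_t$ along $\Omega_t$. So $B\cap\Omega_t$ is disconnected, and $\haus(B\setminus\Omega_t)>0$. By step 2, $B$ contains a wall point.

4. If there is only one void, every wall point lies on its boundary. Otherwise the boundary of each void disconnects $\T^d$. It then has positive $\haus$ measure, and contains a wall point by step 2.
\end{proof}

\subsection{Moving mass inside a wall}
In the next lemma, a superscript $a\in\R^3$ refers to the potential $\vp^a=\vp+\sum_ia_ih_i$.

\begin{lemma}\label{l:move}
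Let $B$ be an open ball containing a wall point of $\vp_0\in C^k(\T^d)$ at time $t_0$. There exist linearly independent $h_1,h_2,h_3\in C^\infty(\T^d)$, a closed neighborhood $\calU$ of $\vp_0$, a compact interval $I$ centered at $t_0$, open balls $B'\subset B''\subset B$, and constants $\delta,c,K>0$ with the following properties. For all $\vp\in\calU$, $t,t'\in I$ and $|a|,|a'|\le\delta$, the potential $\vp^a$ is $K$-Lipschitz, and:
\begin{itemize}
\item[(i)] $w^a_t$ and $\Sigma^a_t$ do not depend on $a$. In $B''$ the wall is the hypersurface $\{D=0\}$ of Section~\ref{ss:walls}, and each point of $\Sigma_t\cap B'$ lies within $K|t-t'|$ of $\Sigma_{t'}\cap B''$.
\item[(ii)] $\rho^a_t-\rho^{a'}_t$ is supported in $\Sigma_t\cap B'$.
\item[(iii)] $d_1(\rho^a_t,\rho^{a'}_t)\ge c\,|a-a'|$.
\end{itemize}
\end{lemma}

\begin{proof}
1. \emph{(Choice of perturbations.)} A Radon measure has finite upper $(d-1)$-density at $\haus$-a.e.\ point \cite[Thm.~2.56]{AFP}. So we may choose a wall point $x_0\in B$ at which the mass measure of $\vp_0$ satisfies
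\begin{equation}\label{e:density}
\rho_{t_0}(\overline{B(x_0,r)})\le Cr^{d-1}\quad\text{for all small $r$.}
\end{equation}
Use orthonormal coordinates in which the velocities for $\vp_0$ at $(x_0,t_0)$ are $v_\pm=\bar v_0\mp\nu e_d$, with $\nu>0$. A hat denotes the component of a vector orthogonal to $e_d$. Still for $\vp_0$, put
\[
y_0=Y_+(x_0,t_0),\qquad A=\nabla^2\psi_{t_0}(y_0)>0,\qquad z(y)=A(y-y_0)/\delta .
\]
Fix $\chi\in C_c^\infty(-2,-1)$ with $\chi\ge0$ and $\int\chi=1$. Fix linearly independent smooth functions $f_1,f_2,f_3$ with compact support in the open unit ball of $\R^{d-1}$. (Here we use $d\ge2$.) Define
\[
\eta_i(z)=\chi(z_d)f_i(\hat z),\qquad h_i(y)=\delta^2\eta_i(z(y)),
\]
and extend $h_i$ periodically. We write $\supp h$ for the union of their supports.

Let $I=[t_0-\delta^2,t_0+\delta^2]$, and require $\|\vp-\vp_0\|_{C^2}\le\delta^2$ on $\calU$. Then $\vp^a-\vp_0$ is $O(\delta^2)$ in $C^1$ and $O(\delta)$ in $C^2$. Here and below, error terms are uniform in $\vp$, $a$ and $t$, and $\delta$ is small. Within distance $O(\delta)$ of $(x_0,t_0)$ we have
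\begin{equation}\label{e:expand}
\begin{gathered}
v^a_\pm=\bar v_0\mp\nu e_d+O(\delta),\\
z(Y^a_+(x,s))=\delta^{-1}\bigl(x-x_0-(s-t_0)(\bar v_0-\nu e_d)\bigr)+O(\delta).
\end{gathered}
\end{equation}
On the wall, $e_d\cdot(x-x_0-(s-t_0)\bar v_0)=O(\delta^2)$. Hence a label with bounded $z(y)$ is absorbed at time $t_0+\delta z_d/\nu+O(\delta^2)$. In particular, the labels in
\[
S=\{y:|\hat z|<2,\ -\tfrac52<z_d<-\tfrac34\}\supset\supp h
\]
are absorbed between the times $s_0=t_0-3\delta/\nu$ and $s_1=t_0-\delta/(2\nu)$.

2. \emph{(Which particles are affected.)} We work modulo $\Z^d$. Let $\calD$ be the compact set in space-time swept out by the labels in $\supp h$ up to their absorption, for all $|a|\le\delta$. Outside $\calD$ no minimizer lies in $\supp h$, so $M^a_s(x)$ and $u^a_s(x)$ do not depend on $a$. Since $\calD$ contains no point with $s\ge s_1$, this proves the first statement in (i).

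For $s\le s_0$, the time slice $\calD_s$ lies in $\nabla\psi_s(S)$, where $\psi_s$ refers to $a=0$. Indeed, varying $a$ moves a free particle by $O(\delta^2)$, the maps $\nabla\psi_s$ are uniformly bi-Lipschitz near $y_0$, and $S$ contains a neighborhood of $\supp h$ of width comparable to $\delta$. The points of $\nabla\psi_s(S)$ are regular. So by \eqref{e:regular}, the unperturbed path of a label outside $S$ avoids $\calD$ up to time $s_0$, and it solves \eqref{e:incl} for every $a$. Labels in $S$ are free up to time $s_0$. We conclude that $X^a_{s_0}(y)$ is independent of $a$ unless $y\in\supp h$.

For $s\ge s_0$, the slice $\calD_s$ lies within $O(\delta)$ of $x_0$. Speeds are bounded, and labels in $\Theta_{s_1}$ are free up to time $s_1$. So for a suitable constant $C_1$, the position $X^a_t(y)$ is independent of $a$ unless $y$ belongs to
\[
\Lambda=\{y\notin\Theta_{s_1}:\ |X^0_{s_0}(y)-x_0|\le C_1\delta\}.
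\]
This set is independent of $a$ and contains $\supp h$. At time $t\in I$ its particles lie on the wall, within $O(\delta)$ of $x_0$. This proves (ii), with $B'=B(x_0,C_2\delta)$ for a suitable $C_2$. The rest of (i) holds with $B''=B(x_0,2C_2\delta)$, as we see by following the flow of $\bar v$.

By \eqref{e:density}, the mass of $\vp_0$ in $\overline{B(x_0,C_1\delta)}$ at time $s_0$ is $O(\delta^{d-1})$. The mass of a closed ball is upper semicontinuous in $\vp$. After shrinking $\calU$ we therefore have
\begin{equation}\label{e:Lambda}
|\Lambda|=O(\delta^{d-1}).
\end{equation}

3. \emph{(Variation of the paths.)} Let $\Phi^a_{t,s}$ be the local flow of $\bar v^a$. For $y\in\Lambda$,
\[
X^a_t(y)=\Phi^a_{t,\theta}(X^a_\theta(y)).
\]
Here $\theta=s_0$ if the particle is already on the wall at time $s_0$. Otherwise $\theta$ is its absorption time, determined by $D^a(y+\theta\nabla\vp^a(y),\theta)=0$. Which case occurs does not depend on $a$. Writing $\D_i=\D/\D a_i$ and omitting superscripts, we get
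\begin{equation}\label{e:variation}
\D_iX_t=\nabla\Phi_{t,\theta}\bigl[\theta\nabla h_i(y)+(v_\pm-\bar v)\,\D_i\theta\bigr]
+\int_\theta^t\nabla\Phi_{t,s}\,(\D_i\bar v)(X_s,s)\,ds ,
\end{equation}
where the bracket vanishes in the first case. We estimate the terms in turn.

First, $\nabla\Phi=\mathrm{Id}+O(\delta)$, since $\nabla\bar v$ is bounded and the time intervals have length $O(\delta)$. Next, $\D_iu_+=h_i(Y_+)$ and $\D_iu_-=0$. Since $\nabla h_i=\delta A\nabla\eta_i$ and $\nabla Y_+=A^{-1}+O(\delta)$, it follows that
\[
\D_i\bar v=\tfrac12\delta\,\nabla\eta_i(z(Y_+))+O(\delta^2).
\]
By \eqref{e:D} we also have $\D_i\theta=O(\delta^2+|\nabla h_i(y)|)$. By \eqref{e:expand}, the component of $v_\pm-\bar v$ orthogonal to $e_d$ is $O(\delta)$.

Write $X_t(y)=x_0+\delta\zeta(y)$. For $\theta\le s\le t$, \eqref{e:expand} gives
\[
z(Y_+(X_s,s))=\bigl(\hat\zeta,\ \nu(s-t_0)/\delta\bigr)+O(\delta).
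\]
In particular $\hat\zeta=\hat z(y)+O(\delta)$ for $y\in\supp h$. Substituting all this into \eqref{e:variation}, we find
\begin{equation}\label{e:tangential}
\widehat{\D_iX_t}=\delta^2\beta(y)\nabla f_i(\hat\zeta)+O(\delta^3)
+\mathbf 1_{\supp h}(y)\Bigl(t_0\delta\,\widehat{A\nabla\eta_i}(z(y))+O(\delta^2)\Bigr),
\end{equation}
where $\beta(y)=\frac1{2\delta}\int_\theta^t\chi(\nu(s-t_0)/\delta)\,ds\ge0$ does not depend on $i$.

4. \emph{(Positivity.)} Let $\phi_j$ be a smooth periodic function equal to $f_j((\hat x-\hat x_0)/\delta)$ on $B'$. Put $J_{ij}=\D_i\int\phi_j\,d\rho^a_t$. We integrate \eqref{e:tangential} against $\delta^{-1}\nabla f_j(\hat\zeta)$ over $\Lambda$, using \eqref{e:Lambda} and $|\supp h|=O(\delta^d)$. Since $\int\chi=1$ and $\int\chi'=0$, the result is
\[
J_{ij}=\delta\int_\Lambda\beta\,\nabla f_i(\hat\zeta)\cdot\nabla f_j(\hat\zeta)\,dy
+\frac{t_0\delta^d}{\det A}\int_{\R^{d-1}}\nabla f_j\cdot\hat A\nabla f_i\,d\hat z+O(\delta^{d+1}).
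\]
Here $\hat A>0$ is the upper left block of $A$ of size $d-1$. The first matrix is positive semidefinite, whatever the distribution of the older mass may be. The second is $\delta^d$ times a fixed positive definite matrix. So for small $\delta$, now fixed, the quadratic form of $J$ is uniformly positive. Integrating along the segment from $a'$ to $a$ gives
\[
\sum_j(a_j-a_j')\int\phi_j\,d(\rho^a_t-\rho^{a'}_t)\ge c'|a-a'|^2 ,
\]
with $c'>0$. This implies (iii).
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
1. \emph{(Local exceptional sets.)} With the objects furnished by Lemma~\ref{l:move}, define
\[
\calN=\{\vp\in\calU:\ \text{for some $t\in I$, $\tw_t-w_t$ is constant on $\Sigma_t\cap B''$}\}.
\]
This set is closed, because $\tw_t$, $w_t$ and the hypersurface $\{D=0\}$ depend continuously on $(\vp,t)$. We claim that $\{a\in\R^3:\vp^a\in\calN\}$ is null for every $\vp$. The claim is local in $a$, so we may assume $\vp\in\calU$ and consider only $|a|\le\delta$.

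Suppose $\vp^a$ and $\vp^{a'}$ lie in $\calN$, with associated times $t$ and $t'$. Let $\tw$ and $\tw'$ be the transport potentials of $\rho^a_t$ and $\rho^{a'}_{t'}$. Normalize them so that $\tw=w_t$ on $\Sigma_t\cap B''$ and $\tw'=w_{t'}$ on $\Sigma_{t'}\cap B''$. The transport potentials are uniformly locally Lipschitz, and $w_t(x)$ is locally Lipschitz in $(x,t)$. So Lemma~\ref{l:move}(i) gives
\[
|\tw'-\tw|\le C|t-t'|\quad\text{on }\Sigma_t\cap B'.
\]
The quantity $\Gamma$ of Lemma~\ref{l:gap} is
\[
\Gamma=\int(\tw'-\tw)\,d(\rho^a_t-\rho^{a'}_t)+\int(\tw'-\tw)\,d(\rho^{a'}_t-\rho^{a'}_{t'}).
\]
The first integral is at most $C|t-t'|$ by Lemma~\ref{l:move}(ii). The second obeys the same bound, since $d_1(\rho^{a'}_t,\rho^{a'}_{t'})\le K|t-t'|$. Lemmas~\ref{l:move}(iii) and~\ref{l:gap} now yield
\[
c\,|a-a'|\le d_1(\rho^a_t,\rho^{a'}_{t'})+K|t-t'|\le C|t-t'|^{1/2}.
\]
Thus the parameters in question form the image of a subset of $I$ under a $\frac12$-H\"older map. This image has Hausdorff dimension at most $2$, so it is null in $\R^3$.

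2. \emph{(Countable covering.)} Let $B$ be a ball with rational center and radius. Let $\mathcal E_B$ be the set of pairs $(\vp,t)$ for which $\Sigma_t\cap B$ is nonempty and $\tw_t-w_t$ is constant on it. Lemma~\ref{l:move} provides a neighborhood $\calU\times I$ of each such pair. Every $(\vp,t)\in\mathcal E_B$ in that neighborhood has $\vp\in\calN$. Since $C^k(\T^d)\times(0,\infty)$ is a separable metric space, countably many of these neighborhoods cover $\mathcal E_B$. So the set of all $\vp$ with $(\vp,t)\in\mathcal E_B$ for some $t$ and $B$ is negligible.

3. Let $\vp$ lie outside this set and outside the exceptional set of Lemma~\ref{l:walls}. Let $t>t_*$, and suppose the reconstruction is correct on a set of positive measure. By Proposition~\ref{p:UC}, $\tw_t-w_t$ is constant on some void $\Omega$. By Lemma~\ref{l:walls}, $\D\Omega$ contains a wall point. Near that point one side of the wall belongs to $\Omega$, so the wall lies in $\overline\Omega$. Hence $(\vp,t)\in\mathcal E_B$ for a small rational ball $B$, which is a contradiction.
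\end{proof}

\subsection{Impossibility of reconstruction by other methods}
By a \emph{stable method} we mean a rule that assigns a measurable map $\mathcal R\mu:\R^d\to\R^d$ to each probability measure $\mu$ on $\T^d$, and takes weak convergence to local convergence in measure.

\begin{cor}\label{c:nomethod}
Let $\vp$ satisfy the conclusion of Theorem~\ref{t:main}, and let $t>t_*$.
\begin{itemize}
\item[(i)] There is a Lipschitz periodic potential $\tilde\vp$ whose zero-viscosity flow produces the same mass measure $\rho_t$ at time $t$, but whose inverse Lagrangian map differs from that of $\vp$ almost everywhere.
\item[(ii)] Let $\mathcal R$ be a stable method that is correct a.e.\ for all smooth potentials before their first shell crossing. Then $\mathcal R\rho_t\ne\nabla w_t$ almost everywhere.
\end{itemize}
\end{cor}

\begin{proof}
Define $\tilde\vp$ by $\tw_t^*=\frac12|y|^2+t\tilde\vp$. For $0<s<t$ the function $\frac12|y|^2+s\tilde\vp$ is strongly convex. So the velocity field given by \eqref{e:HL} for $\tilde\vp$ is Lipschitz in $x$, locally uniformly in $s\in(0,t)$. Its integral curves are exactly the lines $y+s(x-y)/t$ with $x\in\D\tw_t^*(y)$. The viscous velocities are uniformly bounded and converge locally uniformly in $x$ to this field, by results in \cite[Secs.~2.2--2.3]{LP} that need only Lipschitz data. Hence every limit of viscous paths is one of these lines. At points where $\tw_t^*$ is differentiable there is just one line from $y$, and it ends at $\tT_t(y)$. The resulting mass measure is $\rho_t$, and the inverse map is $\nabla\tw_t$. Theorem~\ref{t:main} gives (i).

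For (ii), let $\vp_j$ be $1-1/j$ times the mollification of $\tilde\vp$ at scale $1/j$. The functions $\frac12|y|^2+t\vp_j$ are smooth and strongly convex, and they converge uniformly to $\tw_t^*$. So $t$ precedes the first shell crossing for $\vp_j$. The corresponding mass measures converge to $\rho_t$, and the inverse maps converge a.e.\ to $\nabla\tw_t$. Hence $\mathcal R\rho_t=\nabla\tw_t$ a.e.
\end{proof}

\section{Failure at the first pancake}\label{s:pancake}

Just after $t_*$, genericity can be replaced by a condition that is easy to check.

\begin{theorem}\label{t:pancake}
Let $d\ge2$ and $\vp\in C^4(\T^d)$. Assume the least eigenvalue of $\nabla^2\vp$ attains its minimum $-1/t_*$ at a single point $y_*\in\T^d$. Assume this eigenvalue is simple at $y_*$, and that as a function of $y$ it has positive definite Hessian there. Then for all sufficiently small $t-t_*>0$, the reconstruction is incorrect at almost every point.
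\end{theorem}

The hypothesis is open in $C^4$. In two dimensions it holds, for example, for the potential $(2+\cos2\pi y_2)\cos2\pi y_1$.

\begin{proof}
Put $\tau=t-t_*$ and $Z_s=\nabla\psi_s$. Let $\xi$ be a unit vector spanning the kernel of $A=\nabla^2\psi_{t_*}(y_*)$, and let $P$ be the orthogonal projection onto $\xi^\perp$.

1. \emph{(Localization.)} Let $r(y)$ be the distance from $y$ to $y_*+\Z^d$. For $t_*\le s\le t$ we have $\nabla^2\psi_s\ge(cr^2-C\tau)\,\mathrm{Id}$. Any minimizer $z$ at the point $Z_s(y)$ satisfies $|z-y|\le2Kt$. Along segments of this bounded length,
\[
\int_0^1(1-\theta)\,r(y+\theta(z-y))^2\,d\theta\ge c\,r(y)^2 .
\]
Taylor's formula therefore shows that $Z_s(y)$ is regular, with minimizer $y$, whenever $r(y)\ge C_1\sqrt\tau$.

Let $N=B(y_*,C_1\sqrt\tau)$. Outside $N+\Z^d$ we have $X_t=T_t=Z_t$, and $g:=\psi_t-\psi_t^{**}$ vanishes. For $y\in N$, \eqref{e:regular} shows that $M_s(X_s(y))\subset N+\Z^d$. In fact $M_s(X_s(y))\subset N$, because $X_s(y)$ and $Z_s(N)$ both lie within $O(\sqrt\tau)$ of $Z_{t_*}(y_*)$.

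2. \emph{(Tangential motion is nearly free.)} Let $y\in N$. By \eqref{e:incl}, the derivative of $(X_s-y)/s$ is $(y-p_s)/s^2$ for some $p_s\in\co M_s(X_s)$. Thus
\begin{equation}\label{e:XZ}
X_t(y)-Z_t(y)=t\int_{t_*}^t\frac{y-p_s}{s^2}\,ds .
\end{equation}
This is $O(\tau^{3/2})$, and the same bound holds at earlier times. For $z\in M_s(X_s(y))$ we have $Z_s(z)=X_s(y)$. Hence $A(z-y)=Z_s(z)-Z_s(y)+O(\tau)=O(\tau)$, and so $P(z-y)=O(\tau)$. Returning to \eqref{e:XZ}, we obtain $P(X_t-Z_t)=O(\tau^2)$.

3. \emph{(Second moments.)} Let $\phi$ be smooth and periodic, and equal to $\frac12|P(x-Z_t(y_*))|^2$ in a fixed neighborhood of $Z_t(y_*)$. By step 2,
\[
\int_N\bigl(\phi(X_t)-\phi(Z_t)\bigr)\,dy=O(\tau^{(5+d)/2}).
\]
Since $T_t=Z_t-\nabla g$, an integration by parts gives
\[
\int_N\bigl(\phi(Z_t)-\phi(T_t)\bigr)\,dy=-\int_Ng\,\tr(P\nabla^2\psi_t)\,dy-\frac12\int_N|P\nabla g|^2\,dy\le-c\int_Ng\,dy .
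\]
The last inequality uses $d\ge2$ and the simplicity of the eigenvalue. The function $\D_\xi^2\vp$ has a minimum at $y_*$, so $\D_\xi^2\psi_t(y)\le-\tau/t_*+C|y-y_*|^2$. With $b=c\sqrt\tau$ and $c$ small, it follows that for $|y-y_*|\le b$,
\[
g(y)\ge\psi_t(y)-\tfrac12\bigl(\psi_t(y+b\xi)+\psi_t(y-b\xi)\bigr)\ge c\tau^2 .
\]
Therefore $\int\phi\,d(\rho_t-\kappa_t)\le-c\tau^{2+d/2}$ for small $\tau$. In particular $\tw_t-w_t$ is not constant.

4. \emph{(There is only one void.)} By step 1, the points that are not regular lie in a small ball about $x_*=Z_{t_*}(y_*)$. For $x$ near $x_*$, all minimizers lie near $y_*$. Write $y=(y_1,\hat y)$ with $y_1$ along $\xi$. Near $y_*$ the function $\psi_t$ is uniformly convex in $\hat y$. So the local minimum
\[
f(y_1)=\min_{\hat y}\bigl(\psi_t(y_1,\hat y)-\hat x\cdot\hat y\bigr)
\]
is $C^4$, and depends continuously in $C^4$ on $(\hat x,t)$. Its second derivative is a Schur complement of $\nabla^2\psi_t$. At $(\hat x_*,t_*)$, this derivative vanishes at $y_{*1}$ and is at least $c(y_1-y_{*1})^2$. Hence $f''''>0$ on a fixed interval, for all nearby $(\hat x,t)$.

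A function with $f''''>0$ has at most one supporting line that touches twice or degenerately. So each line parallel to $\xi$ contains at most one non-regular point of the small ball. Every regular point can thus be joined within $\Omega_t$ to the exterior of the ball, and $\Omega_t$ is connected. Since $\Omega_t$ is dense, step 3 and Proposition~\ref{p:UC} finish the proof.
\end{proof}

\section{Accuracy of reconstruction}\label{s:error}

\subsection{The nonlinear length scale}
For $t>0$ define $\ell_t(y)\ge0$ by
\[
\ell_t(y)^2=\inf_{\alpha\text{ affine}}\ \sup_{z\in\R^d}\Bigl(t\,|\vp(z)-\alpha(z)|-\tfrac14|z-y|^2\Bigr).
\]
At distances from $y$ much larger than $\ell_t(y)$, the function $\psi_t$ is comparable to a paraboloid. Adding a uniform velocity does not change $\ell_t$.

To measure the error, let $Y$ and $\tilde Y$ be random points of $\R^d$, each uniformly distributed modulo $\Z^d$, such that $X_t(Y)=\tT_t(\tilde Y)$. Thus $Y$ is the true origin of a random particle, and $\tilde Y$ is an origin assigned to it by the reconstruction. Such pairs exist because both maps push Lebesgue measure to $\rho_t$.

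\begin{theorem}\label{t:error}
There is an absolute constant $C$ such that for all $d\ge1$, all periodic semi-concave $\vp$, all $t>0$ and every such pair,
\begin{equation}\label{e:error}
\E|Y-\tilde Y|^2+\int_{\T^d}|\tT_t-X_t|^2\,dy\le C\int_{\T^d}\ell_t^2\,dy .
\end{equation}
\end{theorem}

\begin{proof}
1. \emph{(Duality gap.)} Define
\[
G(x,y)=w_t(x)+w_t^*(y)-x\cdot y,\qquad \tilde G(x,y)=\tw_t(x)+\tw_t^*(y)-x\cdot y .
\]
Both are nonnegative, and are invariant when $x$ and $y$ are shifted by the same lattice vector. The difference $G-\tilde G$ is a periodic function of $x$ plus a periodic function of $y$. So it has the same integral along the graphs of $X_t$ and $\tT_t$. Since $\tilde G$ vanishes on the latter graph,
\begin{equation}\label{e:G}
\int_{\T^d}G(\tT_t(y),y)\,dy\le\int_{\T^d}G(X_t(y),y)\,dy .
\end{equation}

2. \emph{(Local bounds.)} Fix $y$ and a number $E>\ell_t(y)^2$. A translation and a Galilean transformation preserve $G$ and \eqref{e:incl}. So we may assume that $y=0$ and $t|\vp(z)|\le E+\frac14|z|^2$ for all $z$.

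Let $s\le t$ and $z\in M_s(x)$. Comparing with the competitor $x$ in \eqref{e:HL}, and using $|z|^2\le3|x|^2+\frac32|x-z|^2$, we get
\[
\frac t{2s}|x-z|^2\le2E+|x|^2+\frac38|x-z|^2 .
\]
Hence $|x-z|/s\le\sqrt{8/(st)}\,(2E+|x|^2)^{1/2}$. By \eqref{e:incl} and Gronwall's lemma, $|X_t(0)|^2\le2e^{12}E$.

Next, $\frac14|z|^2-E\le\psi_t^{**}(z)\le\frac34|z|^2+E$, and so $\frac13|x|^2-E\le w_t(x)\le|x|^2+E$. These bounds give
\[
\tfrac13|x|^2-2E\le G(x,0)\le|x|^2+2E,\qquad G(x,z)\ge\tfrac18|z|^2-2|x|^2-2E .
\]
We return to the original coordinates and let $E$ decrease to $\ell_t(y)^2$. For all $x$ and $z$, this yields
\begin{align*}
G(X_t(y),y)&\le C\ell_t(y)^2,\\
|x-X_t(y)|^2&\le6\,G(x,y)+C\ell_t(y)^2,\\
|z-y|^2&\le8\,G(X_t(y),z)+C\ell_t(y)^2 .
\end{align*}

3. By the first inequality, both sides of \eqref{e:G} are at most $C\int\ell_t^2$. Take $x=\tT_t(y)$ in the second inequality and integrate. Then take $(y,z)=(Y,\tilde Y)$ in the third, noting that $G(X_t(Y),\tilde Y)=G(\tT_t(\tilde Y),\tilde Y)$. This proves \eqref{e:error}.
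\end{proof}

\begin{remark}
The order of the bound is attained when $d\ge2$. Take $\vp$ and $t$ for which the reconstruction is incorrect a.e., as in Theorem~\ref{t:main} or~\ref{t:pancake}. By \eqref{e:regular}, every pair satisfies
\[
\E|Y-\tilde Y|^2\ge\int_{\Omega_t}|\nabla\tw_t-\nabla w_t|^2\,d\rho_t>0 .
\]
Replacing $\vp$ by $n^{-2}\vp(ny)$, with $n$ a positive integer, multiplies both this lower bound and the right side of \eqref{e:error} by $n^{-2}$.
\end{remark}

\subsection{Gaussian data}
\begin{cor}\label{c:gauss}
Let $\vp$ be a Gaussian field \eqref{e:gauss} with $C^2$ sample paths. Assume $\sigma_m\le\sigma|m|^{-H-d/2}$ for $m\ne0$, where $0<H<2$, and put $L=(\sigma t)^{1/(2-H)}$. Then the average over $\vp$ of the left side of \eqref{e:error} is at most $C(d,H)L^2$.
\end{cor}

\begin{proof}
Let $\vp_j$ contain the modes with $2^j\le|m|<2^{j+1}$, and let $\|\cdot\|_p$ denote the $L^p$ norm with respect to the law of $\vp$. Dudley's bound and Gaussian concentration give, for $i=0,1,2$,
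\[
\Bigl\|\sup_{B(y,R)}|\nabla^i\vp_j|\Bigr\|_p\le C_p\,\sigma\,2^{j(i-H)}\bigl(1+\log^+(2^jR)\bigr)^{1/2}.
\]
Fix $r>0$. Let $\alpha$ be the mean of $\vp$ plus the first-order Taylor polynomial at $y$ of $\sum_{2^{-j}>r}\vp_j$. For $R=2^qr$ with $q=0,1,\dots$, put $S_R=\sup_{B(y,R)}|\vp-\alpha|$. We use the estimate with $i=0$ when $2^{-j}\le r$, with $i=1$ when $r<2^{-j}\le R$, and with $i=2$ when $2^{-j}>R$. Summing over $j$ gives
\[
\|S_R\|_p\le C_p\,\sigma R^2r^{H-2}(1+q)^{3/2}\,2^{-q\min(1,2-H)} .
\]
If $tS_R\le R^2/16$ for every $q$, then $\ell_t(y)\le r/4$. By Markov's inequality, the probability that $\ell_t(y)>r/4$ is therefore at most $C_p(L/r)^{(2-H)p}$. Choosing $(2-H)p>2$ shows that the mean of $\ell_t(y)^2$ is at most $CL^2$. Now apply Theorem~\ref{t:error}.
\end{proof}

\begin{remark}
The constant does not depend on how the spectrum is cut off at small scales. Suppose $1<H<2$ and the bound on $\sigma_m$ is attained at small $|m|$. Then the typical free displacement $t|\nabla\vp|$ is of order $L^{2-H}$. This is much larger than $L$ when the box is large compared with $L$. In that regime the reconstruction recovers the displacement with vanishing relative error, although by Theorem~\ref{t:main} it is generically correct almost nowhere.
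\end{remark}

\end{document}
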